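# Computable manifolds without computable submanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** A semi-computable arc, and more generally a semi-computable graph, can be approximated from inside by computable sets of the same kind. We show that this fails in every higher dimension. For each $n\ge2$ there is a semi-computable $n$-cell in $\mathbb R^{n+1}$ which contains no computable manifold or polyhedron of positive dimension. There is also a computable $n$-sphere in $\mathbb R^{n+1}$ whose only semi-computable submanifolds are finite sets and the sphere itself. For $n\ge4$ there is a computable $n$-sphere in which every arc computes the halting problem. In contrast, every semi-computable manifold of dimension at least 2 contains a computable pseudo-arc, and no other nondegenerate chainable continuum has this property.

## 1. Introduction

A compact subset of $\mathbb R^N$ is computable if an algorithm approximates it in the Hausdorff metric, to any given precision, by finite sets of rational points. It is semi-computable if one can merely list the finite unions of rational balls which cover it or, equivalently, if it is the zero set of a computable function. The implication
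$$S\text{ semi-computable}\ \Rightarrow\ S\text{ computable}\tag{1}$$
is false already for line segments. Miller [17] proved it for topological spheres, and Iljazović [12] for compact manifolds with computable boundary. Burnik and Iljazović [5] extended this to noncompact 1-manifolds with finitely many components. For later developments see [1, 2, 13].

When nothing is known about the boundary, the natural substitute for (1) is
$$S\text{ semi-computable}\ \Rightarrow\ S\text{ is a Hausdorff limit of computable subsets homeomorphic to }S.\tag{2}$$
This holds for arcs [11], and Čačić, Čelar, Horvat and Iljazović [6] proved it for graphs. Their key step is local: a point of a semi-computable set which has a neighborhood homeomorphic to $\mathbb R$ has a neighborhood which is a computable arc. With $\mathbb R^n$ in place of $\mathbb R$, Iljazović and Validžić [14] obtain a computable neighborhood, but with no control of its topology. Kihara [15] showed that inner approximation can fail for dendrites. As far as we know, (2) was undecided for manifolds of dimension at least 2, and it was not known whether a computable surface must contain a computable arc.

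In this paper we settle both questions. Our main result is that every compact connected smooth manifold of dimension $n\ge2$ has a semi-computable copy $K$ with the following property:

> *a semi-computable subset of $K$ which is homeomorphic to a manifold or to a polyhedron is either finite or equal to $K$.*

The copy is computable if the boundary is empty, and noncomputable otherwise. Consequently, among compact connected smooth manifolds, (2) holds exactly for the closed ones and the arc. For spheres and cells, $K$ is the image of a standard copy under an arbitrarily small homeomorphism of $\mathbb R^{n+1}$, so wildness plays no role. For $n\ge3$, in a larger ambient space, we exclude all infinite locally contractible proper subsets.

It was known that a computable manifold may lack a computable *parametrization*: Miller [17] constructed such an arc. For arithmetical upper bounds in the case of surfaces see [9]. But Miller's arc, like every computable arc, has many subarcs which are computable as sets. Here the sets themselves are missing.

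Two further theorems describe the extent of this failure. For $n\ge4$ there is a computable $n$-sphere $K$ such that an oracle semi-computes some arc in $K$ if and only if it computes the halting problem. In the positive direction, every semi-computable manifold of dimension at least 2 contains computable pseudo-arcs, and these approximate it if it is connected.

The main step is to fold a manifold in such a way that its parametrization changes by an amount fixed in advance, while its image stays in an arbitrarily thin neighborhood of the old image. A fold can therefore be postponed until a candidate subset has committed itself. We rely on Klee's device of separating sets by an extra coordinate [16], on Bing's hereditarily indecomposable partitions [4], and on an extension argument of the kind used by Dranishnikov [7]. Small deformations were used to produce noncomputable copies by Amir and Hoyrup [1, 2].

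Section 2 contains the basic notions. In Section 3 we construct folds, and in Section 4 we set up a priority argument which combines them. In Section 5 we build $K$ (Theorem 5.1). Section 6 deals with the halting problem (Theorem 6.3) and Section 7 with pseudo-arcs (Theorem 7.2). The conclusions for manifolds are drawn in Section 8.

## 2. Basic notions and techniques

Maps are continuous. Manifolds may have boundary, and a closed manifold is a compact one without boundary. A **polyhedron** is a space homeomorphic to a finite simplicial complex. We write $N_\delta(A)$ for the open $\delta$-neighborhood of $A$.

### 2.1. Computable sets

We follow the notation of [5]. In a computable metric space $(X,d,\alpha)$, the sequences $(I_i)$ and $(\widehat I_i)$ enumerate the open and closed rational balls, and $(J_j)$ enumerates the finite unions of open rational balls. The union of the corresponding closed balls is $\widehat J_j$. A set is **effectively open** if it is the union of a c.e. family of the balls $I_i$.

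A compact set $S$ is **semi-computable** if $\{j\mid S\subseteq J_j\}$ is c.e. It is **computable** if, in addition, $\{i\mid S\cap I_i\ne\emptyset\}$ is c.e. We apply both terms only to compact sets.

The following standard facts hold uniformly in indices and will be used without comment. Semi-computability is preserved by computable maps and by removing effectively open sets. An effectively open condition remains so when one variable is universally quantified over a semi-computable set. A compact subset of $\mathbb R^N$ is semi-computable if and only if its complement is effectively open.

**Fact 2.1** ([12]). *A semi-computable closed manifold is computable.*

**Fact 2.2** ([6, Theorem 3.3]). *If an open subset of a semi-computable set is homeomorphic to $\mathbb R$, then it contains a computable arc.*

### 2.2. Crooked sets

An **$\varepsilon$-fork** is a pair of intersecting continua $A,B$ with $A\not\subseteq N_\varepsilon(B)$ and $B\not\subseteq N_\varepsilon(A)$. A set is **$\varepsilon$-crooked** if it contains no $\varepsilon$-fork. A compact set is a **Bing set** if it is $\varepsilon$-crooked for every $\varepsilon>0$. This means that of any two intersecting subcontinua one contains the other. In particular, a Bing set contains no arc.

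A **chain** is a finite sequence of nonempty open sets, called links, in which nonadjacent links are disjoint. A continuum is **chainable** if it is covered by chains of arbitrarily small mesh. It is chainable from $a$ to $b$ if these chains can be chosen with $a$ in the first link and $b$ in the last. A **pseudo-arc** is a nondegenerate chainable continuum which is a Bing set.

**Fact 2.3** (Bing [3, 4]).

1. *Any two disjoint closed subsets of a metric continuum are separated by a closed set which is a Bing set.*
2. *All pseudo-arcs are homeomorphic. The plane contains a pseudo-arc which is chainable between two distinct points.*

**Lemma 2.4.**

1. *If $Z\subseteq S$ are compact and $Z$ is $\varepsilon$-crooked, then so is some neighborhood of $Z$ in $S$.*
2. *For semi-computable $Z$ and rational $\varepsilon>0$, it is semi-decidable whether $Z$ is $\varepsilon$-crooked.*

*Proof.* A Hausdorff limit of $\varepsilon$-forks is an $\varepsilon$-fork. This gives (1).

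For (2), search for a finite cover of $Z$ by rational balls $B(c_i,r)$ and a graph on the centers with two properties:

- distinct nonadjacent centers are more than $2r$ apart;
- of any two intersecting connected sets of centers, one lies in the $(\varepsilon-2r)$-neighborhood of the other.

The centers of the balls meeting a subcontinuum of $Z$ form a connected set. So if the search succeeds, $Z$ is $\varepsilon$-crooked.

Conversely, let $r\to0$, take covers whose balls all meet $Z$, and join centers at distance at most $2r$. Suppose all these graphs fail the second test. Replace each center by a point of $Z$ in its ball. A subsequence of the offending pairs then converges to an $\varepsilon$-fork in $Z$. ∎

## 3. Folds

In Sections 3–6 we fix the following data:

- a closed smooth submanifold $\Sigma\subseteq\mathbb R^N$ of codimension $k\ge1$, with a smooth orthonormal normal frame $\nu_1,\dots,\nu_k$;
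- a compact connected smooth submanifold $M\subseteq\Sigma$ of dimension $n\ge2$, such that $M$ and $\partial M$ are computable;
- a rational open cube $Q\supseteq\Sigma$.

The main examples are $M=\Sigma=S^n\subseteq\mathbb R^{n+1}$ and a hemisphere of this sphere. We use rational constants $\eta_0>0$ and $c\ge12$ which depend only on these data. The first is taken small enough, and the second large enough, for the finitely many requirements below.

Let $\mathcal D$ be the group generated by the time-one maps of smooth vector fields compactly supported in $Q$. An **$(\eta,\delta)$-move** is a map $\Theta\in\mathcal D$ with
$$\|\Theta-\mathrm{id}\|\le\eta\quad\text{and}\quad\Theta(M)\subseteq N_\delta(M),$$
where $\|\cdot\|$ is the supremum norm. A map $u:W\to M$ **factors through $\mathbb R^k$** if $u=\gamma\pi$ for some maps $\pi:W\to\mathbb R^k$ and $\gamma:\pi(W)\to M$.

**Lemma 3.1.** *Let $0<\eta\le\eta_0$ and let $W,W'\subseteq M$ be disjoint compact sets. Suppose $u:W\to M$ factors through $\mathbb R^k$ and $|u(x)-x|<\eta$ on $W$. Then for every $\delta>0$ there is a $(5\eta,\delta)$-move $\Theta$ with $|\Theta-u|<\delta$ on $W$ and $\Theta=\mathrm{id}$ on $W'$.*

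*Proof.* Cover $M$ by finitely many charts $\psi_a$ of $\Sigma$ in which $M$ is a linear subspace or half of one. Let $(\lambda_a)$ be a subordinate smooth partition of unity on $M$. For $p\in M$ and $x\in\Sigma$ near $p$ put
$$\xi(p,x)=\sum_a\lambda_a(p)\,(d_x\psi_a)^{-1}\big(\psi_a(p)-\psi_a(x)\big)\in T_x\Sigma .$$
This vector is tangent to $M$ if $x\in M$, and it does not point outward if $x\in\partial M$. Since $\xi(p,x)=p-x+O(|p-x|^2)$, we may assume that $\xi$ is defined and
$$\langle\xi(p,x),x-p\rangle\le-\tfrac12|x-p|^2\quad\text{whenever }|x-p|\le2\eta_0.\tag{3}$$

Write $u=\gamma\pi$ with $0\notin\pi(W)$. Extend $\pi$ to a map $g:\Sigma\to\mathbb R^k$ vanishing on $W'$. Extend $\gamma$ to a map $\Omega\to M$, where $\Omega$ is an open neighborhood of $\pi(W)$ and $0\notin\Omega$. After a small perturbation, $g$ and $\gamma$ are smooth, $g=0$ on $W'$, $g(W)\subseteq\Omega$, and
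$$|\gamma g(x)-x|<\eta,\qquad|\gamma g(x)-u(x)|<\delta/3\qquad(x\in W).$$

We define two diffeomorphisms of $\Sigma\times\mathbb R^k$ by flows of compactly supported fields. The first, $\Lambda$, preserves the $\Sigma$-coordinate and sends $(x,0)$ to $(x,g(x))$. For the second, choose a smooth function $\chi\ge0$ with compact support in $\{(x,t)\mid t\in\Omega,\ |x-\gamma(t)|<2\eta\}$ which equals 1 when $t\in g(W)$ and $|x-\gamma(t)|\le\eta$. Let $\Phi$ be the time-$T$ map of the field $\big(\chi(x,t)\,\xi(\gamma(t),x),\,0\big)$, where $T>0$.

The map $\Phi$ preserves $t$, moves $x$ by less than $4\eta$, and sends $M\times\mathbb R^k$ into itself. By (3), for large $T$ the $\Sigma$-coordinate of $\Phi\Lambda(x,0)$ is within $\delta/3$ of $\gamma g(x)$ for all $x\in W$. Also, $\Phi\Lambda$ fixes $W'\times\{0\}$ pointwise.

Finally, transport $\Phi\Lambda$ to $\mathbb R^N$ by $(x,t)\mapsto x+\lambda\sum_i t_i\nu_i(x)$. For small $\lambda>0$ this embeds a neighborhood of the supports in an arbitrarily thin tube about $\Sigma$. Extending by the identity, we get $\Theta$. ∎

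A compact set $Z\subseteq M$ is **$\eta$-detachable** if there is a map $u:Z\to M\setminus Z$ which factors through $\mathbb R^k$ and moves points by less than $\eta$. It is **detachable** if this holds for every $\eta>0$.

**Lemma 3.2.** *Let $Y\subseteq\mathbb R^N$ be closed and let $M\cap Y$ be $\eta$-detachable, where $\eta\le\eta_0$. For all $\varepsilon,\delta>0$ there is a $(5\eta,\delta)$-move $\Theta$ such that $M\cap\Theta^{-1}(Y)$ is $\varepsilon$-crooked.*

*Proof.* Put $Z=M\cap Y$. By extending $\pi$ and $\gamma$, we extend the detaching map to a map $u:V\to M\setminus Y$ with the same properties, where $V$ is an open neighborhood of $Z$ in $M$. By Fact 2.3 there is a Bing set $B$ such that $M\setminus B$ is the disjoint union of open sets $V_1\supseteq Z$ and $V_0\supseteq M\setminus V$. Let $J$ be an $\varepsilon$-crooked open neighborhood of $B$ in $M$.

The sets $W=V_1\setminus J$ and $W'=V_0\setminus J$ are compact, $W\subseteq V$, and both $u(W)$ and $W'$ miss $Y$. Lemma 3.1, applied with a sufficiently small $\delta$, gives a move with $\Theta(W\cup W')\cap Y=\emptyset$. Hence $M\cap\Theta^{-1}(Y)\subseteq J$. ∎

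**Lemma 3.3.** *A compact set $Z\subseteq M$ is detachable in each of the following cases:*

1. *$n=2$, and $Z$ is an arc lying in $\partial M$ or in an open disk in $M\setminus\partial M$;*
2. *$n\ge3$, and $Z$ is a chainable continuum;*
3. *$n\ge3$, $k\ge3$, and $\dim Z\le1$.*

*Proof.* Every map defined on an arc factors through $\mathbb R$. In case (1), push $Z$ inward along a collar, or straighten it by the Schoenflies theorem and push it sideways.

In cases (2) and (3), take a fine finite open cover of $Z$ whose nerve $\Gamma$ is a path, respectively a graph. Then $\Gamma$ embeds in $\mathbb R^k$. Let $\pi:Z\to\Gamma$ be a canonical map. A closed set of dimension at most $n-2$ is nowhere dense and separates no connected open subset of an $n$-manifold without boundary [10, Chapter IV]. So we can send each vertex of $\Gamma$ to a point of $M\setminus(\partial M\cup Z)$ near the corresponding member of the cover, and each edge to a path of small diameter in $M\setminus(\partial M\cup Z)$. This defines $\gamma$. ∎

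Sets of higher dimension need not be detachable. For them we use the case of Lemma 3.1 in which $u$ is locally constant, together with the next lemma.

Fix a finite acyclic complex $P$ which is not simply connected, such as the Poincaré homology sphere with an open simplex removed. Realize it with rational vertices in some $\mathbb R^l$, and let $O$ be an effectively open regular neighborhood of $P$. The following is a finite form of the Eilenberg–Borsuk type theorems of [7].

**Lemma 3.4.** *Let $A\subseteq M$ be closed, let $g:A\to O$ be a map and let $\eta>0$. There is a finite disjoint union $W\subseteq M\setminus A$ of compact sets of diameter less than $\eta$ such that $g$ extends to a map $M\setminus W\to O$.*

*Proof.* Since $O$ deformation retracts onto $P$, Borsuk's homotopy extension theorem allows us to work with maps into $P$. Write the suspension of $P$ as a union $C_0\cup C_1$ of cones with vertices $v_0,v_1$. It is simply connected and acyclic. Hence it is an absolute retract, as are both cones.

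Choose finitely many pairs $(X_0,X_1)$ of disjoint closed subsets of $M$ such that every set of diameter at least $\eta$ meets both members of some pair. To begin, extend $g$ over an open neighborhood of $A$, and let $W$ be its complement, regarded as a single piece. We treat the pairs in turn, so that no piece of $W$ meets both members of a treated pair.

To treat $(X_0,X_1)$, enlarge the pieces to open sets whose closures are disjoint, miss $A$, and retain this property. Let $V$ be the union of these open sets. Extend $g|_{M\setminus V}$ over $X_0$ with values in $C_0$, over $X_1$ with values in $C_1$, and then to a map $\bar g:M\to C_0\cup C_1$.

The new pieces are the intersections of $\bar g^{-1}(v_0)$ and of $\bar g^{-1}(v_1)$ with the enlarged pieces. They are compact, and each misses $X_1$ or $X_0$. Outside them, compose $\bar g$ with the retraction of $(C_0\cup C_1)\setminus\{v_0,v_1\}$ onto $P$. ∎

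## 4. The priority argument

Let $\mathcal G$ be the set of finite compositions of maps $\mathrm{id}+v$, where $v$ is rational piecewise linear, is compactly supported in $Q$, and has Lipschitz constant less than 1. These are uniformly computable homeomorphisms of $\mathbb R^N$. We regard them as points of the computable metric space $\mathcal F=C(\overline Q,\mathbb R^N)$. By Euler's method, the closure of $\mathcal G$ contains $G\Theta$ for all $G\in\mathcal G$ and $\Theta\in\mathcal D$.

A **task** is an algorithm whose input is a pair $(G^*,r)$, with $G^*\in\mathcal G$ and $r>0$ rational. Its output is a number $m$ together with effectively open subsets
$$\mathcal A_0,\dots,\mathcal A_m\subseteq B(G^*,r),\qquad\mathcal T_0,\dots,\mathcal T_{m-1}$$
of $\mathcal F$. We require that $G^*\in\mathcal A_0$ and that the following holds:

> $(*)$ If $i<m$, $G\in\mathcal G\cap\mathcal A_i\cap\mathcal T_i$ and $\delta>0$, then there is $\Theta\in\mathcal D$ with $\Theta(M)\subseteq N_\delta(M)$ and $G\Theta\in\mathcal A_{i+1}$.

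Informally, a task waits in $\mathcal A_i$ until the trigger $\mathcal T_i$ is observed, and then advances. A map $H$ **fulfills** the task if, for some input and some $i\le m$, we have $H\in\mathcal A_i$ and either $i=m$ or $H\notin\mathcal T_i$.

**Proposition 4.1.** *For every computable sequence of tasks and every $\varepsilon>0$ there is a $\emptyset'$-computable homeomorphism $H$ of $\mathbb R^N$ such that $\|H-\mathrm{id}\|<\varepsilon$, the set $H(M)$ is semi-computable, and $H$ fulfills all the tasks.*

*Proof.* We compute a sequence $H_s\in\mathcal G$, starting with $H_0=\mathrm{id}$, such that
$$H_{s+1}(M)\subseteq N_{2^{-s}}(H_s(M)).\tag{4}$$
Let $\mathcal B_{-1}$ be a closed ball about $\mathrm{id}$ with rational radius less than $\varepsilon$. At each stage a finite initial segment of the tasks is active. An active task $e$ has an input $(G_e^*,r_e)$, the corresponding output, a counter $i_e$, and a closed ball $\mathcal B_e$ of positive rational radius with
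$$\mathcal B_e\subseteq\mathcal A^e_{i_e}\subseteq B(G_e^*,r_e)\subseteq\mathcal B_{e-1}.$$
The last of these balls is centered at $H_s$. Initially no task is active. Stage $s$ has two steps.

*Step 1.* For each active $e$ with $i_e<m_e$, try to certify that $H_s$ lies in one of the first $s$ balls enumerated into $\mathcal T^e_{i_e}$, computing distances to within $2^{-s}$. If no attempt succeeds, put $H_{s+1}=H_s$.

Otherwise the least successful $e$ *acts*. Search for $H_{s+1}\in\mathcal G\cap\mathcal A^e_{i_e+1}$ satisfying (4). These conditions are effectively open, and by $(*)$ some $H_s\Theta$ satisfies them, so the search ends. Increase $i_e$ by one, choose a new ball $\mathcal B_e\subseteq\mathcal A^e_{i_e}$ centered at $H_{s+1}$, and deactivate all later tasks.

*Step 2.* Activate the first inactive task $e$ with input $(H_{s+1},r_e)$. Here $r_e\le2^{-e}$ is less than the radius of $\mathcal B_{e-1}$, and so small that no map in $B(H_{s+1},r_e)$ identifies two points at distance at least $2^{-e}$. Put $i_e=0$ and choose $\mathcal B_e\subseteq\mathcal A_0^e$ centered at $H_{s+1}$.

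A task acts at most $m_e$ times with a given input. By induction, each task is eventually active forever with constant data. So $(H_s)$ converges to a map $H$ which lies in all the final balls $\mathcal B_e$, and $\emptyset'$ can find these balls. The map $H$ sends $\overline Q$ injectively into itself and is the identity outside $Q$. By invariance of domain it is a homeomorphism.

Suppose that $i_e<m_e$ and $H\in\mathcal T^e_{i_e}$ for the final data of some $e$. Then the test in Step 1 succeeds for $e$ at all large stages, so some task $e'\le e$ acts infinitely often. This is impossible. Hence $H$ fulfills each task, with its final input.

By (4), $H(M)$ lies in the closed $2^{1-s}$-neighborhood of $H_s(M)$. These neighborhoods converge to $H(M)$. Thus $H(M)\subseteq J_j$ if and only if one of them lies in $J_j$, and this is semi-decidable. ∎

From an input $(G^*,r)$ we can compute a rational $\eta\in(0,\eta_0]$ such that
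$$|x-y|\le c\eta\ \Rightarrow\ |G^*(x)-G^*(y)|<r/2.\tag{5}$$
For such an $\eta$, if $\|G-G^*\|<r/2$ and $\Theta$ is a $(c\eta,\delta)$-move, then $\|G\Theta-G^*\|<r$.

**Lemma 4.2.** *Let $\mathcal O$ and $\mathcal T^\eta$, for rational $\eta\in(0,\eta_0]$, be uniformly effectively open subsets of $\mathcal F$. Suppose that for all $G\in\mathcal G\cap\mathcal T^\eta$ and $\delta>0$ there is a $(c\eta,\delta)$-move $\Theta$ with $G\Theta\in\mathcal O$. Then one can effectively find a task such that every $H\in\bigcap_\eta\mathcal T^\eta$ which fulfills it lies in $\mathcal O$.*

*Proof.* Compute $\eta$ as in (5). Put $m=1$, $\mathcal A_0=B(G^*,r/2)$, $\mathcal T_0=\mathcal T^\eta$ and $\mathcal A_1=B(G^*,r)\cap\mathcal O$. ∎

## 5. Semi-computable subsets of a folded manifold

Lemma 3.2 will exclude semi-computable arcs, and Lemma 3.4 will exclude nowhere dense semi-computable sets which contain disks. Sets with interior require another idea.

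Suppose that the complement $U$ of such a set is being enumerated. Near a point of the manifold already in $U$, we pull out a thin tentacle and put its tip in $U$. If $U$ never reaches a small sphere around the base of the tentacle, the set has a small hole. If it does, then $U$ has advanced, and we repeat one step further on. The tentacles have disjoint bases, so their displacements do not add up. We can therefore lead $U$ along a long path by a small total change of the parametrization.

**Theorem 5.1.** *There are homeomorphisms $H$ of $\mathbb R^N$, arbitrarily close to the identity, such that $K=H(M)$ is semi-computable, $K$ is computable if and only if $\partial M=\emptyset$, and every semi-computable set $D\subsetneq K$ has the following properties.*

1. *If $D$ has an interior point in $K$, then $D$ is not locally contractible.*
2. *If $D$ is nowhere dense in $K$, then no simple closed curve in $D$ is null-homotopic in $D$.*
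3. *If $H^{-1}(D)$ is detachable, then $D$ is a Bing set.*

*Proof.* A compact smooth submanifold has positive reach. So the nearest point retraction $\rho:M^+\to M$ is defined on a neighborhood $M^+$ of $M$ of some rational radius. It is computable, since $\{\rho(x)\}$ is semi-computable uniformly in $x$. By applying $\rho$ to rational points and to polygonal paths, we get computable dense families of points of $M$, of paths in $M$, and of paths with a given computable initial point.

In the first three groups of tasks below, one parameter is an index of an effectively open set $U\subseteq\mathbb R^N$. We write
$$Z_F=\{x\in M\mid F(x)\notin U\}.$$
An effectively open condition on $(F,x)$, quantified universally over $x\in Z_F$, is effectively open in $F$.

We apply Proposition 4.1 to the tasks of all four groups, for all values of the parameters. To verify the properties of $D$ we take $U=\mathbb R^N\setminus D$, so that $Z_H=H^{-1}(D)$.

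**Tasks for (1).** The parameters are $U$, a path $\omega:[0,1]\to M$ from the dense family, and a rational $\kappa>0$. On input $(G^*,r)$, compute $\eta\le\kappa$ satisfying (5). Put $y_0=\omega(0)$. Find $m\ge1$ and distinct computable points $y_1,\dots,y_m\in M$ with
$$|y_i-\omega(i/m)|<\eta,\qquad|y_i-y_{i-1}|<\eta.$$
Find a positive rational $\lambda<\eta$ such that the closed balls $\widehat B(y_i,\lambda)$, $1\le i\le m$, are disjoint. Put $M_i=M\setminus\bigcup_{1\le j\le i}B(y_j,\lambda)$.

- $\mathcal A_i$ consists of those $F\in B(G^*,r)$ for which $|F-G^*|<r/2$ on $M_i$ and, if $i\ge1$, $F(y_i)\in U$.
- $\mathcal T_i$ consists of those $F$ for which there is a path $\beta$ in $M\cap B(y_{i+1},6\eta)$ with $\beta(0)=y_{i+1}$, $F(\beta(1))\in U$, and $|F-G^*|<r/2$ along $\beta$.

These sets are effectively open. To check $(*)$, let $G\in\mathcal G\cap\mathcal A_i\cap\mathcal T_i$ with witness $\beta$, and let $\delta>0$. For small $\mu>0$ the path $\beta'(t)=\beta(t)+\mu t\,\nu_1(\beta(t))$ meets $\Sigma$ only at $y_{i+1}$ and satisfies $G(\beta'(1))\in U$. It lies in the open set
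$$\{x\in Q\cap B(y_{i+1},6\eta)\cap N_\delta(M)\mid|G(x)-G^*(x)|<r/2\}\setminus M_{i+1}.$$
Let $\Omega$ be the component of this set which contains $\beta'$. There is $\Theta\in\mathcal D$, supported in $\Omega$, with $\Theta(y_{i+1})=\beta'(1)$. Then $\Theta(M)\subseteq N_\delta(M)$. Outside $\Omega$, and in particular on $M_{i+1}$, we have $G\Theta=G$. For $x\in\Omega$, (5) gives
$$|G\Theta(x)-G^*(x)|\le|G\Theta(x)-G^*\Theta(x)|+|G^*\Theta(x)-G^*(x)|<r.$$
So $G\Theta\in\mathcal A_{i+1}$.

Now suppose that $D$ has an interior point. Choose $\omega$ in $M\setminus\partial M$ leading from a point outside $Z_H$ to an interior point of $Z_H$. For all sufficiently small $\kappa$ we have $M\cap B(\omega(1),\kappa)\subseteq Z_H$. We may also assume that, whenever $y\in M$ is within $\kappa$ of $\omega$ and $\lambda\le\kappa$, the set $M\cap\widehat B(y,\lambda)$ is a smooth $n$-cell with boundary $M\cap\partial B(y,\lambda)$.

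Let $H$ fulfill the task with index $i$. Since $y_m\in Z_H$, we have $i<m$, and hence $H\in\mathcal A_i\setminus\mathcal T_i$. By the choice of $\eta_0$, two points of $M$ at distance less than $2\eta$ are joined in $M$ by a path of length less than $4\eta$. If $i=0$, such a path from $y_1$ to $y_0$ would witness $H\in\mathcal T_0$. So $i\ge1$ and $y_i\notin Z_H$.

We claim that $M\cap\partial B(y_i,\lambda)\subseteq Z_H$. Otherwise, join $y_{i+1}$ to a point of this sphere outside $Z_H$ by a path of length less than $4\eta$. Reroute the path around each ball $B(y_j,\lambda)$, $1\le j\le i$, along the sphere $M\cap\partial B(y_j,\lambda)$. This is possible because $n\ge2$. The new path lies in $M_i\cap B(y_{i+1},6\eta)$, so it witnesses $H\in\mathcal T_i$. This contradiction proves the claim.

Letting $\kappa\to0$, we get arbitrarily small $n$-cells whose boundaries lie in $Z_H$ and whose centers do not. They accumulate at a point $x\in Z_H$ on $\omega$. Let $V\cong\mathbb R^n$ be a neighborhood of $x$ in $M$. The boundary of such a cell in $V$ is not null-homotopic in $V$ minus the center, and hence not in $V\cap Z_H$. Thus $Z_H$ is not locally contractible at $x$.

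**Tasks for (2).** The parameters are $U$, a number $j$, and a polynomial map $q_0:\mathbb R^N\to\mathbb R^l$. Here and below, polynomials have rational coefficients. Put $A=M\cap\widehat J_j$. We apply Lemma 4.2 to the following sets.

- $\mathcal T^\eta$ is empty unless $q_0(A)\subseteq O$. In that case it consists of those $F$ for which $M\subseteq N_{\eta/2}(M\setminus Z_F)$.
- $\mathcal O$ consists of those $F$ for which there is a polynomial map $q$ such that $q(Z_F)\subseteq O$ and the segment $[q(x),q_0(x)]$ lies in $O$ for all $x\in A\cap Z_F$.

Both are effectively open, the inclusion for $M$ being witnessed by finitely many points of the dense family.

Let $G\in\mathcal G\cap\mathcal T^\eta$. By Lemma 3.4, $q_0|_A$ extends to a map $g:M\setminus W\to O$, where the pieces of $W$ have diameter less than $\eta/2$. Let $u$ send each piece to a point of $M\setminus Z_G$ within $\eta/2$ of it. This map factors through $\mathbb R$. Lemma 3.1 gives, for every $\delta$, a $(5\eta,\delta)$-move $\Theta$ with $G\Theta(W)\subseteq U$. Then $Z_{G\Theta}$ is a compact subset of $M\setminus W$. A polynomial approximation of $g$ on this set shows that $G\Theta\in\mathcal O$.

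Now let $D$ be nowhere dense, and let $C\subseteq Z_H$ be a simple closed curve. Since $O$ is not simply connected, we can choose $q_0$ and $j$ so that $C\subseteq J_j$, $q_0(A)\subseteq O$, and $q_0|_C$ is essential in $O$. Then $H$ lies in every $\mathcal T^\eta$, so $H\in\mathcal O$. The resulting map $q:Z_H\to O$ is essential on $C$. Hence $C$ is not null-homotopic in $Z_H$.

**Tasks for (3).** The parameters are $U$ and a number $p$. We apply Lemma 4.2 again.

- $\mathcal T^\eta$ consists of those $F$ for which there are polynomial maps $\pi:\mathbb R^N\to\mathbb R^k$ and $\gamma:\mathbb R^k\to\mathbb R^N$ such that, for all $x\in Z_F$,
$$\gamma\pi(x)\in M^+,\qquad|\rho\gamma\pi(x)-x|<\eta,\qquad F(\rho\gamma\pi(x))\in U.$$
- $\mathcal O$ consists of those $F$ for which $Z_F$ is $2^{-p}$-crooked.

By the theorems of Tietze and Weierstrass, $F\in\mathcal T^\eta$ exactly when $Z_F$ is $\eta$-detachable. By Lemma 2.4, $F\in\mathcal O$ exactly when $Z_F\subseteq J_j$ for some $j$ such that $M\cap\widehat J_j$ is $2^{-p}$-crooked, and this condition is effectively open. Lemma 3.2, with $Y=G^{-1}(\mathbb R^N\setminus U)$, supplies the required moves. If $Z_H$ is detachable, it follows that $Z_H$ is $2^{-p}$-crooked for every $p$. So $Z_H$ and $D$ are Bing sets.

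**Tasks for noncomputability.** If $\partial M=\emptyset$, then $K$ is computable by Fact 2.1 and this group is omitted. Otherwise, let $M^\eta=M\setminus N_\eta(\partial M)$. This set is semi-computable. Take a smooth field, compactly supported in $Q$, which is tangent to $M$ and points strictly inward along $\partial M$. For suitable $c$ and $\eta_0$, its flow gives for each $\eta\le\eta_0$ a map $\Theta\in\mathcal D$ with $\|\Theta-\mathrm{id}\|\le c\eta$ and $\Theta(M)\subseteq M^\eta$. So for each c.e. set $E$, Lemma 4.2 applies to
$$\mathcal T^\eta=\{F\mid\exists i\in E\ \ F(M^\eta)\cap\widehat I_i=\emptyset\},\qquad\mathcal O=\{F\mid\exists i\in E\ \ F(M)\cap\widehat I_i=\emptyset\}.$$
Suppose that $E=\{i\mid K\cap I_i\neq\emptyset\}$ is c.e. A small ball containing a point of $H(\partial M)$ shows that $H\in\mathcal T^\eta$, for each $\eta$. Hence $H\in\mathcal O$, which contradicts the definition of $E$. So $K$ is not computable. ∎

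## 6. Arcs and the halting problem

So far each fold was directed against a single set. To defeat all oracles which do not compute $\emptyset'$, we need one move which works against any finite number of sets, with a size independent of that number.

In this section $n\ge4$ and $M=\Sigma=S^n\subseteq\mathbb R^{n+1}\subseteq\mathbb R^{2n+1}$. Then $k=n+1$, so every map from a subset of $M$ to $M$ factors through $\mathbb R^k$. We write $\rho(x)=x/|x|$ for $x\in\mathbb R^{n+1}\setminus\{0\}$.

A compact subset of $\mathbb R^N$ is **$w$-thin** if it is covered by finitely many open sets of diameter less than $w$, no three of which have a common point. A compact set of dimension at most 1 is $w$-thin for every $w>0$.

**Lemma 6.1.** *For every $\eta>0$ there is $w>0$ such that every $w$-thin compact set $Z\subseteq M$ is $\eta$-detachable.*

*Proof.* A *box* is an open subset of $M$ identified with $(-1,1)^n$ by a smooth chart defined near its closure. Its *core* is the part corresponding to $(-\frac12,\frac12)^n$. Fix finitely many "large" boxes of diameter less than $\eta$ whose cores cover $M$. Then fix a finite cover of $M$ by "small" boxes such that the union of any two intersecting small boxes lies in the core of a large box. We take $w$ sufficiently small with respect to these boxes.

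Complete a cover witnessing that $Z$ is $w$-thin to a finite open cover $(O_i)$ of $M$ of mesh less than $w$, by adding sets disjoint from $Z$. Take points $z_i\in O_i\cap M$ and a subordinate smooth partition of unity $(\lambda_i)$, and put $f=\rho(\sum\lambda_iz_i)$. The map $f:M\to M$ is smooth, moves points by less than $2w$, and sends $Z$ into a finite union $\Gamma$ of geodesic arcs and points. We may assume that in each box it moves points by less than $\frac14$, and that the preimage of the core lies in the box.

Let $E$ be a box and let $V$ be a component of $E\setminus Z$. The degree $d_V=\deg(f,V,p)$ is defined for points $p$ of the core outside $\Gamma$. It does not depend on $p$, since $\Gamma$ does not separate the core. Moreover $\sum_Vd_V=1$. We claim that only one $d_V$ is nonzero.

Split the coordinates as $\mathbb R^2\times\mathbb R^{n-2}$ and write $f=(f',f'')$. Choose $p=(p',p'')$ so that $p'$ and $p''$ are regular values of $f'$ and $f''$ and lie outside the respective projections of $\Gamma$. Here we use $n-2\ge2$. The sets
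$$A=\{x\in E\mid f'(x)=p'\},\qquad B=\{x\in E\mid f''(x)=p''\}$$
are oriented manifolds which miss $Z$. They project properly to $(-1,1)^{n-2}$ and $(-1,1)^2$, respectively. Let $a_V$ and $b_V$ be the degrees of these projections on $A\cap V$ and $B\cap V$.

Deform $A$ and $B$ linearly into the two coordinate planes. All intersections stay in $[-\frac34,\frac34]^n$ during the deformation. So the intersection number of $A\cap V$ and $B\cap V'$ is $\pm a_Vb_{V'}$. This number equals $\pm d_V$ if $V=V'$, and it is zero otherwise. Hence, for $V\ne V'$,
$$d_Vd_{V'}=\pm(a_Vb_{V'})(a_{V'}b_V)=0.$$
This proves the claim. Let $V(E)$ be the component of nonzero degree. If a box $E'$ lies in the core of $E$, additivity of the degree gives $V(E')\subseteq V(E)$.

For each $O_i$ meeting $Z$, choose a small box $E_i\supseteq O_i\cap M$ and a point $y_i\in V(E_i)$. If $O_i\cap O_j\cap Z\ne\emptyset$, then $E_i\cup E_j$ lies in the core of a large box $E$, and we join $y_i$ to $y_j$ by a path in $V(E)$. This maps the nerve of $(O_i\cap Z)$, which is a graph, into $M\setminus Z$. Its composition with a canonical map from $Z$ to the nerve moves points by less than $\eta$. ∎

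**Lemma 6.2.** *There is a rational $a>0$ with the following property. Let $\eta\le\eta_0$, and let $Y_1,\dots,Y_m\subseteq\mathbb R^N$ be compact $a\eta$-thin sets. For all $\varepsilon,\delta>0$ there is a $(6\eta,\delta)$-move $\Theta$ such that every $M\cap\Theta^{-1}(Y_i)$ is $\varepsilon$-crooked.*

*Proof.* We first allow the thinness to depend on $m$.

*Claim.* For all $m$ and $\zeta>0$ there is $w>0$ such that, if $Y_1,\dots,Y_m$ are compact and the sets $M\cap Y_i$ are $w$-thin, then for every $\delta>0$ some $(\zeta,\delta)$-move $\Theta$ makes all the sets $M\cap\Theta^{-1}(Y_i)$ $\zeta$-crooked.

The case $m=0$ is trivial. Let $w'$ work for $m-1$ and $\zeta/3$. Take $\eta_1\le\eta_0$ with $5\eta_1<\min(\zeta,w')/3$, and take $w<w'/3$ which works for $\eta_1$ in Lemma 6.1. By Lemma 3.2 there is a $(5\eta_1,\delta_1)$-move $\Theta_1$ such that, writing $Y_i'=\Theta_1^{-1}(Y_i)$, the set $M\cap Y_1'$ is $\zeta/3$-crooked. Here $\delta_1\le\delta$ is chosen so small that the covers witnessing thinness also cover $Y_i\cap N_{\delta_1}(M)$. Pulling these covers back, we see that each $M\cap Y_i'$ is $w'$-thin.

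The inductive hypothesis gives a $(\zeta/3,\delta_2)$-move $\Theta_2$ for $Y_2',\dots,Y_m'$. Choose $\delta_2$ so small that $\Theta_1\Theta_2(M)\subseteq N_\delta(M)$ and that $Y_1'\cap N_{\delta_2}(M)$ is $\zeta/3$-crooked (Lemma 2.4). Since $\Theta_2$ takes $\zeta$-forks to $\zeta/3$-forks, the set $M\cap\Theta_2^{-1}(Y_1')$ is $\zeta$-crooked. So $\Theta=\Theta_1\Theta_2$ proves the claim.

It remains to find, for any given $w>0$, a $(5\eta,\delta)$-move $\Theta_0$ such that $M\cap\Theta_0^{-1}(Y)$ is $w$-thin whenever $Y$ is $a\eta$-thin. The lemma then follows by composing $\Theta_0$ with the move which the claim provides for the sets $\Theta_0^{-1}(Y_i)$, for $\zeta=\min(\varepsilon,\eta)$, and for a sufficiently small value of $\delta$.

The derivative of $\rho$ at $x\in S^n$ is the orthogonal projection along $x$. It is at most two-to-one on $S^n$, so it collapses no nondegenerate subcontinuum of $S^n$. By compactness there is a rational $a>0$ such that, if $\eta_0$ is small enough,
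$$\operatorname{diam}\rho\big(x+\tfrac\eta3C\big)\ge2a\eta\tag{6}$$
for all $\eta\le\eta_0$, all $x\in S^n$, and all continua $C\subseteq S^n$ of diameter at least $(n+1)^{-1/2}$.

Triangulate $M$ with mesh less than $\mu$, where $3\mu<w$. Let $b:M\to\Delta^n\subseteq\mathbb R^{n+1}$ be the simplicial map on the barycentric subdivision which sends the barycenter of each $i$-simplex to the $i$th basis vector. The set where the $i$th coordinate of $b$ is positive is a disjoint union of open stars. So every coordinate of $b$ vanishes somewhere on each continuum $A\subseteq M$ of diameter $3\mu$. Writing $v=b/|b|$, we get $\operatorname{diam}v(A)\ge(n+1)^{-1/2}$.

Put $u(x)=\rho(x+\frac\eta3v(x))$. This map moves points by less than $\eta$. By (6), $\operatorname{diam}u(A)\ge2a\eta-O(\mu)$ for each such $A$. Take $\mu$ small, and use Lemma 3.1 with $W=M$ to get a $(5\eta,\delta)$-move $\Theta_0$ very close to $u$ on $M$. Every continuum of diameter at least $3\mu$ has a subcontinuum of diameter exactly $3\mu$. Therefore $\Theta_0$ takes every such continuum in $M$ to a set of diameter greater than $a\eta$.

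An $a\eta$-thin set $Y$ is covered by finitely many compact sets $C_l$ of diameter less than $a\eta$, no three of which meet. The components of $M\cap\Theta_0^{-1}(C_l)$ have diameter less than $3\mu$. So this set splits into finitely many disjoint compact pieces of diameter less than $w$. No three of the resulting pieces meet, and small open neighborhoods of them show that $M\cap\Theta_0^{-1}(Y)$ is $w$-thin. ∎

**Theorem 6.3.** *For every $n\ge4$ there is a computable $n$-sphere $K\subseteq\mathbb R^{2n+1}$ such that, for every oracle $X$, the following are equivalent:*

1. *$K$ contains an arc which is semi-computable relative to $X$;*
2. *there is an $X$-computable homeomorphism $S^n\to K$;*
3. *$X$ computes $\emptyset'$.*

*Proof.* For rational $w>0$, the set of those $j$ for which $\widehat J_j$ is $w$-thin is uniformly c.e. Let $L(w,t)$ be the finite part of it enumerated by time $t$.

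We define task $p$ as follows. On input $(G^*,r)$, compute $\eta$ as in (5), and a positive rational $w<r/2$ such that
$$|G^*(x)-G^*(y)|<3w\ \Rightarrow\ |x-y|<a\eta/2.$$
Put $m=1$ and $\mathcal A_0=B(G^*,w)$. If $p\notin\emptyset'$, the sets $\mathcal T_0$ and $\mathcal A_1$ are empty. If $p$ enters $\emptyset'$ at time $t$, put $\mathcal T_0=\mathcal F$ and
$$\mathcal A_1=\{F\in B(G^*,r)\mid M\cap F^{-1}(\widehat J_j)\text{ is }2^{-p}\text{-crooked for all }j\in L(w,t)\}.$$
These sets are uniformly effectively open. If $G\in\mathcal G\cap\mathcal A_0$ and $j\in L(w,t)$, then $G^{-1}(\widehat J_j)$ is $a\eta$-thin. So $(*)$ follows from Lemma 6.2.

Let $H$ be given by Proposition 4.1 and put $K=H(M)$. By Fact 2.1, $K$ is computable. Since $H$ is $\emptyset'$-computable, (3) implies (2). Clearly (2) implies (1).

Assume (1), and let $D$ be the arc. For all sufficiently large $p$ the arc $H^{-1}(D)$ is not $2^{-p}$-crooked. For such $p$ we show how $X$ decides whether $p\in\emptyset'$, given $\emptyset'\cap[0,p)$.

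Run the construction until tasks $0,\dots,p$ are active and every task $e<p$ with $e\in\emptyset'$ has counter 1. After that, no task $e<p$ acts. So the current input of task $p$ is final, and we know its number $w$. Since $\dim D=1$, the oracle can find $t_0$ and $j\in L(w,t_0)$ with $D\subseteq J_j$.

If $p$ entered $\emptyset'$ at a time $t\ge t_0$, we would have $H\in\mathcal A_1$. Then $H^{-1}(D)\subseteq M\cap H^{-1}(\widehat J_j)$ would be $2^{-p}$-crooked, which it is not. Hence $p\in\emptyset'$ if and only if $p$ is enumerated before time $t_0$. ∎

## 7. Computable pseudo-arcs

We return to an arbitrary computable metric space $(X,d,\alpha)$. Although a semi-computable manifold may contain no computable arc, we can still recognize that two of its open subsets are connected within a third.

**Lemma 7.1.** *Let $S$ be semi-computable, and let $h$ be a homeomorphism of $\mathbb R^n$, $n\ge2$, onto an open subset of $S$. Put $O_1=h((-1,1)^n)$. There is a c.e. set $R\subseteq\mathbb N^3$ such that:*

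1. *if $(u,v,w)\in R$, then $S\cap J_u$ contains a continuum meeting $J_v$ and $J_w$;*
2. *if $O_1\cap J_u$ contains a continuum meeting $J_v$ and $J_w$, then $(u,v,w)\in R$.*

*Proof.* Let $C=[-2,2]^n$. By removing rational open sets from $S$, we get semi-computable sets $S''\subseteq S'$ with
$$h(C)\subseteq S'\subseteq h(\mathbb R^n),\qquad h(\partial C)\subseteq S'',\qquad S''\cap O_1=\emptyset.$$
Consider the maps $q:X\to\mathbb R^n$ whose coordinates are rational polynomials in the functions $d(\cdot,\alpha_i)$. They are uniformly computable, and by the Stone–Weierstrass theorem they are dense in $C(S',\mathbb R^n)$. Fix one of them, $q_0$, with $|q_0-h^{-1}|<\frac14$ on $S'$.

Let $\sigma=[-\frac12,\frac12]\times\{0\}\subseteq\mathbb R^n$, with endpoints $\sigma_\pm$. Put $(u,v,w)$ in $R$ if there is such a map $q$ with $|q-q_0|<\frac12$ on $S''$ and
$$q(S'\setminus J_u)\cap\sigma=\emptyset,\qquad\sigma_-\notin q(S'\setminus J_v),\qquad\sigma_+\notin q(S'\setminus J_w).$$
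This set is c.e.

(1) The map $f=qh:C\to\mathbb R^n$ moves points of $\partial C$ by less than 1. It suffices to find a component of $f^{-1}(\sigma)$ which meets both sets $f^{-1}(\sigma_\pm)$. If there is none, then $f^{-1}(\sigma)$ is a disjoint union of compact sets $C_\pm\supseteq f^{-1}(\sigma_\pm)$. Let $L$ be the common zero set of $f_2,\dots,f_n$. The two compact sets
$$C_\pm\cup\{x\in L\mid\pm f_1(x)\ge\tfrac12\}\cup\{x\in C\mid x_1=\pm2\}$$
are disjoint and cover $L$. Let $\varphi:C\to\mathbb R$ equal $\pm1$ on them. Then $(\varphi,f_2,\dots,f_n)$ has no zero, contrary to the Poincaré–Miranda theorem.

(2) The component $V$ of $O_1\cap J_u$ which contains the continuum is an open connected set. There is a homeomorphism $\theta$ of $\mathbb R^n$, supported in $(-1,1)^n$, such that $h\theta(\sigma)\subseteq V$, $h\theta(\sigma_-)\in J_v$ and $h\theta(\sigma_+)\in J_w$. To get it, first move $\sigma$ into a small ball in $h^{-1}(V)$, and then move its endpoints within $h^{-1}(V)$, using $n\ge2$. Any $q$ sufficiently close to $\theta^{-1}h^{-1}$ on $S'$ is a witness. ∎

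**Theorem 7.2.** *Let $S$ be semi-computable, and let $V$ be an open subset of $S$ which is a connected manifold without boundary of dimension $n\ge2$. Let $V_1,\dots,V_p$ be nonempty open subsets of $V$. Then $V$ contains a computable pseudo-arc which meets every $V_i$.*

*Proof.* We use nested chains, as in [6, 11]. By homogeneity of $V$, we can choose $h:\mathbb R^n\to V$ as in Lemma 7.1 so that $O_1$ meets every $V_i$.

For a sequence $(j_0,\dots,j_m)$ with $m\ge2$, call $S\cap J_{j_i}$ its open links and $S\cap\widehat J_{j_i}$ its closed links. Call the sequence *good* if nonadjacent closed links are disjoint and $(u,j_0,j_m)\in R$, where $u$ is an index of $J_{j_0}\cup\dots\cup J_{j_m}$. This is semi-decidable. By covering an arc in $O_1$ which meets every $V_i$, we get a good sequence $\mathcal C_0$ such that all its closed links lie in $O_1$ and each $V_i$ contains one of them.

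Given $\mathcal C_s$, search for a good sequence $\mathcal C_{s+1}$ such that:

- each of its closed links lies in an open link of $\mathcal C_s$, the first in the first and the last in the last;
- its closed links have diameter less than $2^{-s}$;
- the union of its closed links is $2^{-s}$-crooked.

These conditions are semi-decidable, by Lemma 2.4(2). Let us check that they can be met. By Lemma 7.1(1), some component of the union of the open links of $\mathcal C_s$ contains a point $a$ of the first link and a point $b$ of the last. This component is a connected $n$-manifold, so its homeomorphisms act transitively on pairs of distinct points. By Fact 2.3 it therefore contains a pseudo-arc chainable from $a$ to $b$. Take a fine chain from $a$ to $b$ covering this pseudo-arc, shrink it to a cover by compact subsets of the pseudo-arc, and enclose these tightly in rational open sets. By Lemmas 2.4(1) and 7.1(2), the resulting sequence is as required.

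Let $P_s$ be the union of the closed links of $\mathcal C_s$, and put $P_\infty=\bigcap_sP_s$. This set is semi-computable, and it is a Bing set. Each $P_t$ contains a continuum joining the end links of $\mathcal C_t$, and this continuum meets every closed link of $\mathcal C_s$ for $s\le t$. A Hausdorff limit point of these continua lies in $P_\infty$ and meets every closed link of every $\mathcal C_s$. It is thus dense in $P_\infty$, and so equal to it.

It follows that $P_\infty$ is a nondegenerate chainable continuum, hence a pseudo-arc, and that it meets every $V_i$. Finally, $P_\infty$ meets $I_i$ if and only if $I_i$ contains a closed link of some $\mathcal C_s$. So $P_\infty$ is computable. ∎

## 8. Manifolds

**Theorem 8.1.** *Let $K$ be as in Theorem 5.1, and let $D\subseteq K$ be semi-computable.*

1. *If $D$ is a manifold or a polyhedron, then $D$ is finite or $D=K$.*
2. *If $n\ge3$ and $D$ is a nondegenerate chainable continuum, then $D$ is a pseudo-arc.*
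3. *If $n\ge3$, $k\ge3$ and $D$ is locally contractible, then $D$ is finite or $D=K$.*

*Proof.* (1) Suppose that $D$ is infinite and $D\ne K$. Since $D$ is locally contractible, it is nowhere dense by Theorem 5.1(1). It has an open subset homeomorphic to $\mathbb R^d$ for some $d\ge1$, and Theorem 5.1(2) forces $d=1$. After shrinking, this subset lies in $\partial K$ or in an open $n$-ball in $K\setminus\partial K$. By Fact 2.2 it contains a computable arc $D'$. By Lemma 3.3, $H^{-1}(D')$ is detachable. Then $D'$ is a Bing set by Theorem 5.1(3), which is absurd.

(2) This follows from Lemma 3.3(2) and Theorem 5.1(3).

(3) Let $D\ne K$. As before, $D$ is nowhere dense. Since $D$ is compact and locally connected, each of its points has arbitrarily small neighborhoods which are Peano continua. By local contractibility and Theorem 5.1(2), a sufficiently small one contains no simple closed curve, so it is a dendrite or a point. Hence $\dim D\le1$. By Lemma 3.3(3) and Theorem 5.1(3), $D$ contains no arc. So these neighborhoods are points, and $D$ is finite. ∎

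Taking $M$ to be $S^n$ or a hemisphere, we obtain the following.

**Corollary 8.2.** *Let $n\ge2$.*

1. *There is a computable $n$-sphere in $\mathbb R^{n+1}$ in which no proper semi-computable subset is a manifold or a polyhedron of positive dimension. No point of this sphere has a locally contractible semi-computable neighborhood other than the whole sphere.*
2. *There is a semi-computable $n$-cell in $\mathbb R^{n+1}$ which contains no computable manifold or polyhedron of positive dimension.* ∎

The ambient dimension is optimal: $S^n$ does not embed in $\mathbb R^n$, and every $n$-cell in $\mathbb R^n$ contains a rational ball.

**Theorem 8.3.** *Let $M$ be a compact connected smooth manifold of positive dimension. The following are equivalent:*

1. *every semi-computable copy of $M$ is a Hausdorff limit of computable subsets homeomorphic to $M$;*
2. *every semi-computable copy of $M$ contains a computable manifold of positive dimension;*
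3. *$M$ is closed or $M$ is an arc.*

*Proof.* That (3) implies (1) follows from Fact 2.1 and from [6, 11]. Clearly (1) implies (2).

Suppose that (3) fails, so that $\dim M\ge2$ and $\partial M\ne\emptyset$. By the Nash–Tognoli theorem over the rationals [8], every closed smooth manifold is diffeomorphic to a nonsingular real algebraic set defined over $\mathbb Q$. Apply this to the double of $M$. In that model $M=\{f\ge0\}$ for a smooth function $f$ having 0 as a regular value. Replace $f$ by a $C^1$-close rational polynomial, and pass to a round sphere $\Sigma$ by inverse stereographic projection.

In the resulting model, $M$ and $\partial M$ are compact and semialgebraic over $\mathbb Q$. They are therefore computable, by Tarski's decision procedure. Theorems 5.1 and 8.1(1) now show that (2) fails. ∎

**Corollary 8.4.** *Every connected semi-computable manifold of dimension at least 2 is a Hausdorff limit of computable pseudo-arcs contained in it. For each $n\ge3$, the pseudo-arc is the only nondegenerate chainable continuum which has a computable copy in every computable $n$-sphere.*

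*Proof.* Apply Theorem 7.2 to the interior of the manifold and a finite cover of it by small open sets. Uniqueness follows from Theorem 8.1(2) and Fact 2.3. ∎

We do not know whether parts (2) and (3) of Theorem 8.1 have analogues for surfaces, or whether Theorem 6.3 holds for $n=2$ and $n=3$.

## References

1. D. E. Amir and M. Hoyrup, *Computability of finite simplicial complexes*, ICALP 2022; arXiv:2202.04945.
2. D. E. Amir and M. Hoyrup, *Strong computable type*, Computability 12 (2023); arXiv:2210.08309.
3. R. H. Bing, *Concerning hereditarily indecomposable continua*, Pacific J. Math. 1 (1951), 43–51.
4. R. H. Bing, *Higher-dimensional hereditarily indecomposable continua*, Trans. Amer. Math. Soc. 71 (1951), 267–273.
5. K. Burnik and Z. Iljazović, *Computability of 1-manifolds*, Log. Methods Comput. Sci. 10(2:8) (2014).
6. V. Čačić, M. Čelar, M. Horvat and Z. Iljazović, *Computable approximations of semicomputable graphs*, Log. Methods Comput. Sci. 22(1:28) (2026).
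7. A. N. Dranishnikov, *The Eilenberg–Borsuk theorem for mappings into an arbitrary complex*, Russian Acad. Sci. Sb. Math. 81 (1995), 467–475.
8. R. Ghiloni and E. Savi, *The Nash–Tognoli theorem over the rationals and its version for isolated singularities*, arXiv:2302.04142.
9. M. Harrison-Trainor and A. Melnikov, *An arithmetic analysis of closed surfaces*, Trans. Amer. Math. Soc. 377 (2024).
10. W. Hurewicz and H. Wallman, *Dimension Theory*, Princeton University Press, 1941.
11. Z. Iljazović, *Chainable and circularly chainable co-r.e. sets in computable metric spaces*, J. Universal Comput. Sci. 15 (2009).
12. Z. Iljazović, *Compact manifolds with computable boundaries*, Log. Methods Comput. Sci. 9(4:19) (2013).
13. Z. Iljazović and I. Sušić, *Semicomputable manifolds in computable topological spaces*, J. Complexity 45 (2018).
14. Z. Iljazović and L. Validžić, *Computable neighbourhoods of points in semicomputable manifolds*, Ann. Pure Appl. Logic 168 (2017).
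15. T. Kihara, *Incomputability of simply connected planar continua*, Computability 1 (2012); arXiv:1110.6140.
16. V. L. Klee, *Some topological properties of convex sets*, Trans. Amer. Math. Soc. 78 (1955), 30–45.
17. J. S. Miller, *Effectiveness for embedded spheres and balls*, Electron. Notes Theor. Comput. Sci. 66(1) (2002).
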